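\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\sell}{s\ell}
\def\ls{\leqslant}
\def\gs{\geqslant}
\def\fm{\mathfrak m}
\def\fp{\mathfrak p}
\def\fj{\mathfrak j}
\def\fb{\mathfrak b}
\def\fc{\mathfrak c}
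\def\fd{\mathfrak d}
\def\NN{\mathbb N}
\def\PP{\mathbb P}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cI{\mathcal I}
\def\cJ{\mathcal J}
\def\cN{\mathcal N}
\def\cO{\mathcal O}

\begin{document}

\title[Symbolic Analytic Spread: Range of Finiteness and Counterexamples]{Symbolic Analytic Spread:\\ Range of Finiteness and Counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dao and Monta\~no conjectured that the symbolic analytic spread of an ideal $I$ in a Noetherian local ring $R$ is at most $\dim R$. We prove this when $\dim R/I\ls 3$ and show that this range is optimal: there are four-dimensional prime ideals in power series rings whose symbolic powers need more generators than any prescribed function. In polynomial rings, where the invariant is known to be finite, we show that it can be exponential in the number of variables. As an application we construct complete normal local rings of infinite Frobenius complexity.
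\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be an ideal in a Noetherian local ring $R$. The number of generators $\mu(I^n)$ is eventually a polynomial in $n$ of degree $\ell(I)-1$, where the analytic spread $\ell(I)$ is at most $\dim R$. The corresponding growth rate for the symbolic powers $I^{(n)}$ is the {\it symbolic analytic spread} $\sell(I)$. Since symbolic Rees algebras need not be Noetherian, it is not even clear that this number is finite.

After work of Dutta on the case $\dim R/I\ls 2$ \cite{Dutta}, Dao and Monta\~no proved that $\sell(I)\ls \ell(I)+1$ if $R$ is analytically unramified and formally equidimensional and the rings $R/I^{(n)}$ have large depth \cite[Theorem 3.5]{DM}. Their depth condition is automatic when $\dim R/I\ls 3$. They conjectured that $\sell(I)\ls \dim R$ for every ideal, and asked whether $\sell(I)$ is bounded by $\ell(I)$ or by $\dim R-\liminf \depth R/I^{(n)}$ \cite[5.1--5.3]{DM}. Recently Monta\~no showed that $\sell(I)$ is finite when $R$ is essentially of finite type over a field \cite{Mo}, leaving open both the conjecture and finiteness over other rings. In a related direction, H\`a and Trung found homogeneous primes whose symbolic powers have minimal generators of degree quadratic in $n$ \cite{HT}.

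In this article we determine the values of $\dim R/I$ for which the conjecture holds. We first remove all assumptions on the ring from the theorem of Dao and Monta\~no, and we sharpen its conclusion to
$$\sell(I)\ls \min\bigl\{\ell(I)+1,\ \max\{1,\,\dim R-\liminf_{n\to\infty}\depth R/I^{(n)}\}\bigr\}.$$
This proves the conjecture when $\dim R/I\ls 3$ (see Theorem \ref{upper} and Corollary \ref{dim3}). Our principal result is that no bound of any kind survives in the next dimension. For every function $\varphi:\NN\to\NN$ there is a prime ideal $P$ of $R=\mathbb Q[[x_1,\ldots,x_{22}]]$ with
$$\dim R/P=4\qquad\text{and}\qquad \mu(P^{(n)})\gs \varphi(n)\quad\text{for all } n\gg0.$$
Primes with such growth exist over every field if two more variables are allowed (see Theorem \ref{infinite}). In particular $\sell(P)$ can be infinite, so the conjecture is false and both questions have negative answers.

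We use these primes to answer negatively the question of Enescu and Yao on the finiteness of the Frobenius complexity (see Corollary \ref{frob}). In Section \ref{polySec} we show that the conjecture also fails in the setting of \cite{Mo}. Over any field, a polynomial ring in $d\gs18$ variables contains a homogeneous prime with $\sell(P)\gs 3^{\lfloor d/3\rfloor-6}-2$. Thus the exponential upper bound that follows from \cite{Mo} is optimal up to the base of the exponential.

All of the examples come from Proposition \ref{realize}, which realizes the solutions of certain linear functional equations as quotients of graded pieces of symbolic powers. The idea of reading the behavior of powers of an ideal on an auxiliary subvariety appears in work of Cutkosky \cite{Cut} and in \cite{HT}. To get infinite growth we approximate a power series extremely well, in the manner of Liouville; Gignac obtained arbitrarily fast growth of local intersection multiplicities in a similar spirit \cite{Gi}. The recursion in Section \ref{polySec} is modeled on that of Mayr and Meyer \cite{MM}. The last section lists some problems that we could not settle.

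\section{Notation and preliminary results}

Throughout, $(R,\fm)$ is a Noetherian local ring and $I$ is a proper ideal. We write $\lambda$ for length, $\mu$ for the minimal number of generators, and $I^{(n)}=\bigcap_{\fp\in\Min(I)}(I^nR_\fp\cap R)$. The set $\mathcal A(I)=\bigcup_n\Ass(R/I^n)$ is finite \cite{Br}. In an $\NN$-graded ring whose part of degree zero is local, the invariants of graded modules are computed at the homogeneous maximal ideal.

\begin{definition}[cf. \cite{DM}]
For a system of ideals $\cI=\{I_n\}_{n\in\NN}$ we set
$$\ell(\cI)=\inf\{t\in\mathbb R\mid \mu(I_n)=O(n^{t-1})\},$$
with $\inf\emptyset=\infty$. When $I_n=I^{(n)}$ this number is denoted by $\sell(I)$.
\end{definition}

Our upper bound rests on the following estimate.

\begin{lemma}\label{dimone}
Set $\epsilon=\max\{0,\min\{\ell(I),\dim R-1\}\}$. There is a constant $\kappa$ such that $\mu(L)\ls \kappa n^\epsilon$ for every $n\gs1$ and every ideal $L\supseteq I^n$ with $\dim L/I^n\ls1$.
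\end{lemma}

\begin{proof}
If $E$ is a finitely generated graded module over the Rees algebra of $I$, then $H^0_\fm(E)$ is killed by a power of $\fm$. Hence
\begin{equation}\label{h0}
\lambda(H^0_\fm(E_n))=O(n^{\ell(I)-1}),
\end{equation}
and these lengths are eventually zero if $\ell(I)=0$.

Choose $y\in\fm$ outside the non-maximal primes of $\Ass R\cup\mathcal A(I)$. For $N=L/I^n$ the associativity formula gives
$$\mu(N)\ls\lambda(N/yN)=\lambda(0:_Ny)+\sum_\fp\lambda(N_\fp)\,\lambda(R/(\fp,y)),$$
where $\fp$ runs over the primes in $\mathcal A(I)$ with $\dim R/\fp=1$. There is an exact sequence
$$(0:_Ry)\to(0:_{R/I^n}y)\to H^0_\fm(I^n/yI^n),$$
so the first term is $O(n^\epsilon)$ by \eqref{h0}. Applying \eqref{h0} over $R_\fp$ we also get
$$\lambda(N_\fp)\ls\sum_{i<n}\lambda\bigl(H^0_{\fp R_\fp}(I_\fp^i/I_\fp^{i+1})\bigr)=O(n^{\ell(I_\fp)}),$$
and $\ell(I_\fp)\ls\min\{\ell(I),\dim R-1\}$. These bounds do not depend on $L$. The lemma follows from $\mu(L)\ls\mu(I^n)+\mu(N)$.
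\end{proof}

The rest of this section prepares the counterexamples.

\begin{remark}\label{hilb}
A {\it Hilbertian} field $K$ has the following property. If an integral scheme is finite and \'etale over a non-empty open subset of an affine space over $K$, then its fiber over some $K$-point of that subset is the spectrum of a field. For any field $k$, the fields $\mathbb Q$ and $k(\tau)$ and the fraction field of $k[[\tau_1,\tau_2]]$ are Hilbertian; the last case is Weissauer's theorem. See \cite[Chapters 12, 13, and 15]{FJ}. A Hilbertian field has non-abelian Galois extensions, so it is not algebraic over a finite field. It therefore contains a non-zero element $q$ that is not a root of unity.
\end{remark}

\begin{setup}\label{setup}
Let $K$ be a Hilbertian field and $A$ a regular local ring containing $K$ as a coefficient field. Let $B=A/(\delta)$ be a normal domain, where $\delta=0$ is allowed. The group $\GL_r(B)$ acts on the standard graded ring $B[v]=B[v_1,\ldots,v_r]$ by linear substitutions.
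\end{setup}

\begin{definition}
A {\it linear system} is a finite set of equations
$$\sum_l b_l\,g_l(\Phi_{i_l})=0,\qquad b_l\in B,\quad g_l\in\GL_r(B),$$
in unknown polynomials $\Phi_1,\ldots,\Phi_\rho\in B[v]$. Its solutions form a graded $B$-submodule $\Sigma=\bigoplus_m\Sigma_m$ of $B[v]^\rho$. A {\it definable module} is the image of such a $\Sigma$ under the projection onto some of the coordinates. A condition on tuples of polynomials is {\it definable} if the tuples that satisfy it form a definable module.
\end{definition}

Clearly, definable conditions are closed under conjunction and existential quantification.

\begin{lemma}\label{rules}
The following conditions are definable.
\begin{enumerate}
\item Every monomial of $\Phi$ has weight zero, for given integer weights $\omega_1,\ldots,\omega_r$ of the variables.
\item $\Psi=\Phi|_{v_i=h}$, for a given $B$-linear form $h$ in the variables other than $v_i$.
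\end{enumerate}
\end{lemma}

\begin{proof}
Take $q$ as in Remark \ref{hilb}, so that $q^j-1$ is a unit for all $j\neq0$. Then (1) says that $\Phi(q^{\omega_1}v_1,\ldots,q^{\omega_r}v_r)=\Phi$. Let $\sigma$ be the substitution $v_i\mapsto qv_i$ and $g$ the substitution $v_i\mapsto v_i+h$. The image of $\sigma-1$ is the ideal $(v_i)$. Thus (2) says that $\sigma\Psi=\Psi$ and that $g\Phi-\Psi=\sigma\Theta-\Theta$ for some $\Theta$.
\end{proof}

Next we interpret solutions as sections of vector bundles on a nodal curve.

\begin{lemma}\label{curve}
Let $\Sigma$ be the module of solutions of a linear system. There exist a smooth, geometrically connected, projective curve $\widetilde C_0$ over $K$, distinct $K$-points $p_1,p_1',\ldots,p_s,p_s'$ on it, and $g_1,\ldots,g_s\in\GL_r(B)$ with the following property.

Let $C_0$ be the nodal curve obtained by identifying each $p_j'$ with $p_j$, and set $C=C_0\times_K\Spec B$. Let $\cE$ be the vector bundle on $C$ obtained from the trivial bundle with basis $v_1,\ldots,v_r$ by gluing the fiber at $p_j'$ to the fiber at $p_j$ through $g_j$. Then there is an ample line bundle $M$ on $C$ such that
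$$H^0(C,\Sym^m\cE\otimes M)\cong\Sigma_m\qquad\text{for all } m\gs0.$$
\end{lemma}

\begin{proof}
Write every coefficient of the system as a sum of two units, and introduce a new unknown for each resulting term. This does not change $\Sigma$ up to isomorphism. We may therefore assume that $\rho\gs2$ and that the equations are
\begin{equation}\label{normal}
\alpha_j(\Phi)=u_j\,g_j(\beta_j(\Phi)),\qquad 1\ls j\ls s,
\end{equation}
where the $u_j\in B$ are units and $\alpha_j,\beta_j$ are non-zero linear forms on $K^\rho$.

On $Y=\PP^{\rho-1}\times\PP^1$ the line bundle $\widetilde M=\cO(1,0)$ has space of sections $K^\rho$. Choose $K$-points $p_j,p_j'$ with first coordinates $[\alpha_j],[\beta_j]$ and with pairwise distinct second coordinates. For suitable trivializations of the fibers, evaluation at these points is given by $\alpha_j$ and $\beta_j$. By Bertini's theorem, a general hypersurface section $D$ of large degree through the points is smooth and geometrically connected. By Serre duality and Serre vanishing, $H^i(Y,\widetilde M(-D))=0$ for $i=0,1$, so restriction to $D$ is an isomorphism on sections of $\widetilde M$. We replace $Y$ by $D$ and repeat until we reach a curve $\widetilde C_0$. Since $\rho\gs2$, the degree of $\widetilde M$ on this curve is positive.

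Let $M$ be obtained from $\widetilde M\otimes_KB$ by gluing through the units $u_j$. It is ample because it has positive degree on the integral curve $C_0$. A section of $\Sym^m\cE\otimes M$ is an element of $B[v]_m\otimes_KK^\rho$ that satisfies the gluing conditions, and these are the equations \eqref{normal}.
\end{proof}

The following well-known ideals will be our source of many generators.

\begin{example}\label{quadric}
In $K[x_1,\ldots,x_4]/(x_1x_4-x_2x_3)$ we have $(x_2^N):x_1^N=(x_2,x_4)^N$, and this ideal needs $N+1$ generators. Indeed, writing $(x_1,x_2,x_3,x_4)=(\alpha_1\beta_1,\alpha_1\beta_2,\alpha_2\beta_1,\alpha_2\beta_2)$ in terms of new variables, both sides consist of the elements divisible by $\beta_2^N$. The same statements hold in any flat local extension of the local ring at the origin.
\end{example}

\section{Main results}

We start with the upper bound. It contains both \cite[Theorem 3.5]{DM} and \cite[Theorem 3.11]{DM}, apart from the trivial case $\dim R/I=\dim R$ excluded there, and it makes no assumption on the ring. As in those results and in \cite{Dutta}, we cut down by a sequence that is regular on all of the quotients at once.

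\begin{thm}\label{upper}
Let $\cI=\{I_n\}_{n\in\NN}$ be a system of ideals such that, for $n\gg0$,
\begin{enumerate}
\item $I^n\subseteq I_n\subseteq\fm$, and
\item $\depth R/I_n\gs\dim(I_n/I^n)-1$.
\end{enumerate}
Set $t=\liminf_n\depth R/I_n$. Then
$$\ell(\cI)\ls\min\bigl\{\ell(I)+1,\ \max\{1,\dim R-t\}\bigr\}.$$
\end{thm}

\begin{proof}
We may assume that $R$ is complete. Fix $j$ with $t\ls j\ls\dim R$. It suffices to bound $\mu(I_n)$ on the set $\Lambda$ of large $n$ for which $\depth R/I_n=j$. Let $J$ be the intersection of $\fm$ and the primes $\fp\in\mathcal A(I)$ with $\dim R/\fp\ls j+1$. By (2), the module $I_n/I^n$ is supported in $V(J)$ for $n\in\Lambda$.

By countable prime avoidance \cite[Lemma 3]{Burch} there is a sequence $\underline x=x_1,\ldots,x_j$ that is regular on $R/I_n$ for every $n\in\Lambda$, and such that $\overline R=R/(\underline x)$ satisfies $\dim\overline R=\dim R-j$ and $\dim\overline R/J\overline R\ls1$. Regularity gives $I_n\cap(\underline x)=(\underline x)I_n$, and hence $\mu(I_n)=\mu(I_n\overline R)$. Moreover $\dim I_n\overline R/I^n\overline R\ls1$ and $\ell(I\overline R)\ls\ell(I)$. We conclude by applying Lemma \ref{dimone} to $\overline R$.
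\end{proof}

\begin{cor}\label{dim3}
If $\dim R/I\ls3$, then $\sell(I)\ls\min\{\ell(I)+1,\dim R\}$. If in addition $I$ has positive height, then $\sell(I)+\liminf_n\depth R/I^{(n)}\ls\dim R$.
\end{cor}

\begin{proof}
If $\dim R/I=0$, then $I^{(n)}=I^n$ and the statements are clear. Otherwise $\depth R/I^{(n)}\gs1$ and $\dim I^{(n)}/I^n\ls2$, so Theorem \ref{upper} applies.
\end{proof}

We now come to the construction behind all of our lower bounds.

\begin{prop}\label{realize}
Assume Setup \ref{setup} and let $\cD$ be a definable module. There exist a polynomial ring $S$ over $A$ in $3r+6$ variables of positive degrees, a homogeneous prime $P\subset S$ with $\dim S/P=\dim B+1$, and a constant $\kappa$ such that
$$\mu_B(\cD_m)\ls\kappa\,n^{r+1}\mu(P^{(n)})\qquad\text{for all } n>m\gs0.$$
\end{prop}

\begin{proof}
We may assume that $\cD$ is a module of solutions $\Sigma$, and we use the notation of Lemma \ref{curve}. Set $\cG=\cO_Cv_0\oplus\cE$, a bundle of rank $r+1$, so that
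\begin{equation}\label{sum}
H^0(C,\Sym^n\cG\otimes M)=\bigoplus_{m\ls n}\Sigma_m\,v_0^{n-m}.
\end{equation}
Let $X=C\times\PP^r$, with coordinates $z_0,\ldots,z_r$ on the second factor, and let $\cO_X(1)=M\boxtimes\cO(1)$. The schemes $C$ and $X$ are integral and flat over $B$. A subscript $0$ on a scheme or a bundle denotes the closed fiber, and we also write $\cG$ for its pullback to $X$.

\smallskip
{\it Step 1. The ring $S$.} The variety $X_0$ has dimension $r+1$. Its singular locus has dimension at most $r$, and the tangent spaces there have dimension $r+2$. By general projection, for $c\gg0$ there are $2r+4$ sections $y_i$ of $\cO_{X_0}(c)$ that define a closed immersion. There are also $r+2$ sections $y_j'$ of $\cO_{X_0}(c+1)$ with no common zero. For $c\gg0$ these sections lift to $X$, and the lifts have the same properties because $B$ is local.

Let $S=A[y,y']$ with $\deg y_i=c$ and $\deg y_j'=c+1$. Let $J$ be the kernel of $S\to\bigoplus_tH^0(X,\cO_X(t))$, and fix homogeneous generators of $J$, say of degrees at most $e$. Then $X=\Proj S/J$. It lies in the open subset of $\Proj S$ where some $y_i$ and some $y_j'$ do not vanish. This open set is smooth over $A$, and on it $\cO(1)$ is invertible and restricts to $\cO_X(1)$. The local rings of $X$ are complete intersections, so the ideal sheaf $\cJ$ of $X$ is locally generated by a regular sequence. In particular the sheaves $\cN_j=\cJ^j/\cJ^{j+1}$ are vector bundles on $X$.

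Let $X'$ be the subscheme defined by $\cJ^{r+1}$. We claim that $\cG$ extends to a vector bundle $\cG'$ on $X'$. Let $\Gamma$ be the free group on $\gamma_1,\ldots,\gamma_s$. Take copies of $\widetilde C_0$ indexed by $\Gamma$, and glue $p_j$ in the copy $\gamma$ to $p_j'$ in the copy $\gamma\gamma_j$. The result is an \'etale $\Gamma$-torsor over $C_0$, which we pull back to $X$. The bundle $\cE$ is associated to this torsor and the representation $\gamma_j\mapsto g_j$. \'Etale schemes extend uniquely across nilpotent thickenings \cite[18.1.2]{EGA}. Hence the torsor extends to $X'$. We lift each $g_j$ to $\GL_r(A)$; since $\Gamma$ is free, the lifts define a representation over $A$. The associated bundle on the $A$-scheme $X'$ extends $\cE$, and the claim follows.

\smallskip
{\it Step 2. Uniform vanishing.} Call a bundle on $X$ {\it admissible} if it is the pullback of a bundle on $C$ that becomes trivial on $\widetilde C_0\times_K\Spec B$. The dual and all symmetric and exterior powers of $\cG$ are admissible. Let $\fc\subset\cO_X$ be the ideal of the preimage of the nodes of $C_0$. If $\cF$ is admissible of rank $h$, then $\cF\otimes\fc\cong\fc^{\oplus h}$ by the projection formula, and $\cF\otimes\cO_X/\fc\cong(\cO_X/\fc)^{\oplus h}$. Thus there is an exact sequence
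$$0\to\fc^{\oplus h}\to\cF\to(\cO_X/\fc)^{\oplus h}\to0.$$
By Serre's theorems there is $t_0\gs1$ such that, for all $t\gs t_0$ and all admissible $\cF$,
\begin{enumerate}
\item[(a)] $S_t\to H^0(X',\cO(t))$ is surjective;
\item[(b)] $\cF(t)$ is globally generated, and $H^i(X,\cN_j\otimes\cF(t))=0$ for $i>0$ and $0\ls j\ls r$.
\end{enumerate}
By (b), if a bundle $\cF'$ on $X'$ restricts to an admissible bundle $\cF$, then every section of $\cF(t)$ lifts to $\cF'(t)$. In particular $S_t\to H^0(X,\cO(t))$ is surjective for $t\gs t_0$.

\smallskip
{\it Step 3. The prime $P$.} Fix an integer
\begin{equation}\label{abig}
a\gs(r+1)e+2t_0
\end{equation}
that is invertible in $K$. We take it so large that $\cG_0^*\otimes M_0^a$ is globally generated on $C_0$, has no $H^1$, and generates $1$-jets at some smooth geometric point. To a map $\phi=(\phi_0,\ldots,\phi_r):\cG\to(M^a)^{\oplus r+1}$ on $C$ we associate the map
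$$f=\sum_i\phi_iz_i^a:\cG\to\cO_X(a)$$
on $X$, and we do the same on the closed fibers.

Let $W$ be the affine space $\Hom(\cG_0,(M_0^a)^{\oplus r+1})$, and let $\mathcal Z\subset X_0\times W$ be the universal zero scheme of $f$. The maps $f$ generate $\cG_0^*(a)$, so $\mathcal Z$ is a vector bundle over $X_0$. It is therefore integral of dimension $\dim W$. Let $\tau$ be a local parameter at the chosen geometric point. Over $\overline K$ we can choose $\phi$ so that, in local frames and modulo $\tau^2$,
$$f=(\tau z_0^a,\ z_1^a-z_0^a,\ \ldots,\ z_r^a-z_0^a).$$
This map has a non-degenerate zero at $\tau=0$, $z=(1:\cdots:1)$. Hence the proper morphism $\mathcal Z\to W$ is generically \'etale, and so it is finite and \'etale over a dense open set. By Remark \ref{hilb}, its fiber over some $K$-point is the spectrum of a finite separable field extension of $K$. By the vanishing of $H^1$, this $K$-point lifts to a map $\phi$ on $C$. We fix this $\phi$ and let $Z\subset X$ be the zero scheme of $f$.

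The scheme $Z$ is proper over $B$ and its closed fiber is a single reduced point $\zeta$. Thus $Z$ is local and finite over $B$. The $r+1$ components of $f$ generate the maximal ideal of $\cO_{X_0,\zeta}$, so they form a regular sequence there. By the local flatness criterion they form a regular sequence in $\cO_{X,\zeta}$, and $Z$ is flat, hence \'etale, over $B$. As $B$ is normal, $Z$ is integral. Its homogeneous ideal $P\subset S$ is thus prime, and $\dim S/P=\dim B+1$.

Let $T$ be the local ring of $\Proj S$ at $\zeta$, and let $\fj\subseteq\fp\subset T$ be the ideals of $X$ and $Z$. After trivializing $\cO(1)$ at $\zeta$ we regard forms of $S$ as elements of $T$. The prime $\fp$ is generated by a regular sequence, so its powers are primary. Consequently, for a form $F\in S$,
\begin{equation}\label{member}
F\in P^{(n)}\quad\text{if and only if}\quad F\in\fp^n.
\end{equation}

\smallskip
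{\it Step 4. Interpolation.} We show that
\begin{equation}\label{interp}
S_t\to T/(\fj+\fp^i)\ \text{ is surjective for } i\gs1 \text{ and } t\gs a(i+r)+2t_0.
\end{equation}
The Koszul complex of $f$ resolves $\cO_Z$ by the bundles $(\bigwedge^l\cG)(-la)$, $0\ls l\ls r+1$. By Step 2, it follows that $S_u\to T/\fp$ is surjective for $u\gs(r+1)a+t_0$. Now let $0\ls l<i$. Applying $\Sym^lf$ to the sections of the globally generated bundle $(\Sym^l\cG)(t_0)$, we obtain forms of degree $al+t_0$ that generate $(\fj+\fp^l)/\fj$. Since $t-al-t_0\gs(r+1)a+t_0$, their combinations of degree $t$ represent every element of $(\fj+\fp^l)/(\fj+\fp^{l+1})$. This proves \eqref{interp}.

\smallskip
{\it Step 5. Lifting.} We write $f$ also for its symmetric powers. Let $n\gs1$ and $\Phi\in H^0(X,(\Sym^{n-1}\cG)(1))$. We claim that the section $f(v_0\Phi)$ of $\cO_X(an+1)$ is the restriction of a form in $P^{(n)}$.

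By Step 2, $f$ lifts to a map $f':\cG'\to\cO_{X'}(a)$, and $f(v_0)\Phi$ lifts to a section $\Psi$ of $(\Sym^{n-1}\cG')(a+1)$. At $\zeta$ the components of both $f'$ and $\Psi$ lie in $\fp$, because this is so modulo $\fj$. By (a), the section $f'(\Psi)$ comes from a form $F\in S_{an+1}$. This form restricts to $f(v_0\Phi)$ on $X$ and lies in $\fp^n+\fj^{r+1}$.

Suppose now that $F\in\fp^n+\fj^j$ with $r+1\ls j<n$. Write $F\equiv\sum_GGh_G$ modulo $\fp^n$, where $h_G\in T$ and $G$ runs over the products of $j$ generators of $J$. By \eqref{abig},
$$an+1-\deg G\gs a(n-j)+(a-e)j\gs a(n-j+r)+2t_0.$$
So \eqref{interp} provides forms $H_G$ of degree $an+1-\deg G$ with $H_G\equiv h_G$ modulo $\fj+\fp^{n-j}$. Then $F-\sum_GGH_G$ lies in $\fp^n+\fj^{j+1}$ and has the same restriction to $X$ as $F$. Since $\fj^n\subseteq\fp^n$, the claim follows by induction and \eqref{member}.

\smallskip
{\it Step 6. A projection.} Let $F\in[P^{(n)}]_{an+1}$. Its restriction to $X$ is a form in $z$ with coefficients in $H^0(C,M^{an+1})$. The polynomials in $z$ form a free module over the polynomials in $w_i=z_i^a$, with basis the monomials whose exponents are all less than $a$. Let $\pi(F)$ be the coefficient of the basis element $z_0$. It is a form of degree $n$ in $w$.

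Since $Z$ is finite over $B$, the determinant of $\phi$ is non-zero and $\phi$ has corank at most one at every point of $C$. Hence $f$ embeds $\Sym^n\cG\otimes M$ in the sheaf of forms of degree $n$ in $w$ with coefficients in $M^{an+1}$. We claim that $\pi(F)$ lies in the image.

This can be checked over each local ring $O$ of $C$. There we may choose a basis $w_0',\ldots,w_r'$ of the linear forms in $w$ such that $f(\cG)$ has basis $\tau w_0',w_1',\ldots,w_r'$ for some $\tau\in O$. Let $\mathfrak a\subset O[w]$ be the ideal generated by these elements. By \eqref{member}, $F|_X$ is a section of the $n$-th power of the ideal sheaf of $Z$, so $(w_0')^NF\in\mathfrak a^nO[z]$ for some $N$. By freeness, $(w_0')^N\pi(F)\in\mathfrak a^n$. Therefore, if $w_0'$ has exponent $i$ in a monomial of $\pi(F)$, the coefficient of that monomial is divisible by $\tau^i$. This proves the claim.

We have obtained a map $\pi$ from $[P^{(n)}]_{an+1}$ to the module \eqref{sum}. It factors through a $B$-linear map on the image of $[P^{(n)}]_{an+1}$ in $S/J$. Given $m<n$ and $\sigma\in\Sigma_m$, Step 5 applied to $\Phi=z_0v_0^{n-1-m}\sigma$ yields a form $F$ with $\pi(F)=\sigma v_0^{n-m}$. Thus $\Sigma_m$ is a quotient of that image, and
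$$\mu_B(\Sigma_m)\ls\mu(P^{(n)})\cdot\max_{t\ls an+1}\mu_B\bigl([S/J]_t\bigr).$$
The last factor is $O(n^{r+1})$ because $\dim X_0=r+1$.
\end{proof}

We can now prove our principal result.

\begin{thm}\label{infinite}
Let $k$ be a field and $\varphi:\NN\to\NN$ any function.
\begin{enumerate}
\item If $k$ is Hilbertian, for example $\mathbb Q$ or $\mathbb F_p(\tau)$, then $R=k[[x_1,\ldots,x_{22}]]$ has a prime ideal $P$ with $\dim R/P=4$ and $\mu(P^{(n)})\gs\varphi(n)$ for all $n\gg0$.
\item For arbitrary $k$, the ring $k[[x_1,\ldots,x_{24}]]$ has a prime ideal $P$ with $\mu(P^{(n)})\gs\varphi(n)$ for all $n\gg0$.
\end{enumerate}
In particular, these rings contain prime ideals with $\sell(P)=\infty$.
\end{thm}

\begin{proof}
In case (1) let $K=k$ and $A=k[[x_1,\ldots,x_4]]$. In case (2) let $K$ be the fraction field of $k[[\tau_1,\tau_2]]$, and let $A$ be the localization of $A^\circ=k[[\tau_1,\tau_2,x_1,\ldots,x_4]]$ at $(x_1,\ldots,x_4)$. In both cases $B=A/(x_1x_4-x_2x_3)$ is as in Setup \ref{setup} and has dimension three. We take $r=4$ and call the variables $s,t,u,v$. For a real number $\theta\gs1$ consider the Hecke--Mahler series
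$$H_\theta(x)=\sum_{j\gs0}x^{\lfloor j\theta\rfloor}\in k[[x]].$$
Its coefficients are $0$ or $1$, and distinct values of $\theta$ give distinct series.

We first produce these series for all rational $\theta$ with one definable condition. For $x\in\{x_1,x_2\}$, say that a pair $(\Theta,\Theta')$ is {\it $x$-related} if $\Theta\in B[s,u]$ and there exist $\Phi$ and $\Psi$ such that
\begin{itemize}
\item every monomial of $\Phi$ has $\deg_v=\deg_u$, and $\Phi|_{s=0}=0$;
\item every monomial of $\Psi$ has $\deg_s+\deg_t=\deg_u$;
\item $\Theta=\Phi|_{v=s}-\Phi|_{v=t}+\Psi|_{v=t}-x\Psi|_{v=s}$ and $\Theta'=\Phi|_{v=s,\,t=s}$.
\end{itemize}
This condition is definable by Lemma \ref{rules}. It is homogeneous for the degree in $u$ as well as for the total degree.

Fix integers $a\gs b\gs1$ and consider the part of degree $a$ in $u$ and total degree $2a+b$. There we have
$$\Theta=cu^as^{a+b},\quad\Theta'=c'u^as^{a+b},\quad\Phi=u^av^aF(s,t),\quad\Psi=u^av^bG(s,t),$$
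with $c,c'\in B$ and with forms $F$ and $G$ of degrees $b$ and $a$. After setting $s=1$, the conditions read
$$\deg F<b,\qquad c=(1-t^a)F+(t^b-x)G,\qquad c'=F(1).$$
The bound $\deg G\ls a$ follows from the first two of these. In $k[[x]][t]/(t^b-x)$, and hence in $B[t]/(t^b-x)$, the element $1-t^a$ has inverse
$$\sum_{j\gs0}t^{ja}=\sum_{j\gs0}x^{\lfloor ja/b\rfloor}\,t^{\,ja\bmod b}.$$
So for every $c$ there is a unique solution, and it has $c'=H_{a/b}(x)\,c$.

For $\theta\gs1$, let $\cD^\theta$ be the definable module of all $\Theta_1$ for which there exist an $x_1$-related pair $(\Theta_1,\Theta_1')$ and an $x_2$-related pair $(\Theta_2,\Theta_2')$ with
$$\Theta_1'-H_\theta(x_1)\Theta_1=\Theta_2'-H_\theta(x_2)\Theta_2.$$
If $a/b\neq\theta$, then $H_{a/b}(x)-H_\theta(x)$ is a unit times $x^N$ for some $N$. The component of $\cD^\theta$ in the bidegree considered above is then isomorphic to $(x_2^N):_Bx_1^N$. It is a direct summand of $\cD^\theta_{2a+b}$, so Example \ref{quadric} gives
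\begin{equation}\label{order}
\mu_B(\cD^\theta_{2a+b})>\operatorname{ord}(H_{a/b}-H_\theta).
\end{equation}

We use two values of $\theta$ in order to reach every large $n$. Choose recursively integers $1\ls e_1<e_2<\cdots$ such that $N_i=2^{e_{i+2}-e_i-1}$ satisfies
$$N_i\gs n^6\varphi(n)\qquad\text{for all } n<5\cdot2^{e_{i+1}}.$$
For $\epsilon=0,1$ let $\theta_\epsilon=1+\sum_{i\equiv\epsilon\ (2)}2^{-e_i}$. Apply Proposition \ref{realize} to $\cD=\cD^{\theta_0}\oplus\cD^{\theta_1}$ to obtain $P\subset S$ and $\kappa$.

Given $i$, let $\theta=\theta_{i\bmod2}$, and write its partial sum ending at the index $i$ as $a/b$ with $b=2^{e_i}$. Then $b\ls a<2b$ and $0<\theta-a/b<1/(bN_i)$. Hence $\lfloor j\theta\rfloor=\lfloor ja/b\rfloor$ for all $j\ls N_i$, and \eqref{order} gives $\mu_B(\cD_{2a+b})>N_i$. As $2a+b<5b$, we conclude that
$$\mu(P^{(n)})\gs\frac{N_i}{\kappa n^5}\gs\frac{n}{\kappa}\,\varphi(n)\qquad\text{for } 5\cdot2^{e_i}\ls n<5\cdot2^{e_{i+1}}.$$
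Thus $\mu(P^{(n)})\gs\varphi(n)$ for all $n\gg0$.

It remains to pass to power series. The ring $S$ has $18$ variables over $A$. In case (2) it is a localization of $A^\circ[y,y']$, and we replace $S$ by this ring and $P$ by its contraction. This can only increase $\mu(P^{(n)})$. In both cases the completion $R$ of $S$ at its homogeneous maximal ideal is now the power series ring in the statement. The ring $R/PR=\prod_t[S/P]_t$ is a domain, so $PR$ is prime. By flatness $(PR)^{(n)}=P^{(n)}R$, and this ideal has the same number of generators as $P^{(n)}$. In case (1), $\dim R/PR=\dim B+1=4$.
\end{proof}

\begin{remark}
The primes of Theorem \ref{infinite} (1) satisfy $\depth R/P^{(n)}\gs1\gs\dim(P^{(n)}/P^n)-2$. So condition (2) of Theorem \ref{upper} cannot be relaxed by one, even for symbolic powers of primes in regular local rings.
\end{remark}

\subsection{The Frobenius complexity}

Let $R$ be a complete local ring of characteristic $p>0$. Let $\cF^e$ be the set of $p^e$-linear endomorphisms of the injective hull of its residue field, and let $c_e$ be the minimal number of generators of the left $R$-module $\cF^e/\sum_{0<i<e}\cF^i\cF^{e-i}$. The {\it Frobenius complexity} of $R$ is $\cx_F(R)=\inf\{\alpha\mid c_e=O(p^{\alpha e})\}$.

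Enescu and Yao asked whether it is finite for every complete normal ring \cite[Question 4.11]{EY}. The answer is affirmative in dimension at most four \cite{DM}, and also for normal local rings essentially of finite type over a field \cite{Mo}. The link with symbolic powers is the isomorphism of left $R$-modules $\cF^e\cong\omega^{(1-p^e)}$, which holds when $R$ is complete and normal with canonical ideal $\omega$ \cite[Theorem 3.3]{KSSZ}.

\begin{cor}\label{frob}
For every prime $p$ there is a complete normal local domain $R$ of characteristic $p$, with residue field $\mathbb F_p$, such that $\cx_F(R)=\infty$.
\end{cor}

\begin{proof}
By Theorem \ref{infinite}, the ring $Q=\mathbb F_p[[x_1,\ldots,x_{24}]]$ has a prime $P=(f_1,\ldots,f_s)$ with $\mu(P^{(n)})\gs2^n$ for $n\gg0$. Let $h$ be its height and set
$$G=Q[T_{ij}]\Big/\Bigl(\sum_jT_{ij}f_j\ \Big|\ 1\ls i<h\Bigr),\qquad\deg T_{ij}=1.$$
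Away from $V(P)$, the scheme $\Spec G$ is a vector bundle over $\Spec Q\setminus V(P)$. No component lies over $V(P)$, as $PQ[T]$ has height $h$. Hence $G$ is a complete intersection domain, and $\fd=PG$ is a prime of height one. The initial forms of the $h-1$ equations along $P$ cut out a generic line in the tangent space of $Q_P$. So $G_\fd$ is a discrete valuation ring whose valuation extends the order function of $Q_P$. It follows that $G$ is normal and that $[\fd^{(n)}]_0=P^{(n)}$.

Next we use a cyclic cover to relate $\fd$ to the canonical class. Choose $l\in\{2,3\}$ different from $p$, and homogeneous generators $\gamma_i$ of the fractional ideal $\fd^{(-l)}$. Let $G'=G[U_i]$ and $\gamma=\sum U_i\gamma_i$. We give the new variables positive degrees so that $\gamma$ is homogeneous of positive degree divisible by $l$. Then $\operatorname{div}\gamma=H-lD$, where $D$ is the divisor of $\fd G'$ and $H\neq D$ is a prime divisor. The normalization of $G'$ in the extension generated by $\vartheta=\gamma^{1/l}$ is the graded ring
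$$\widetilde G=\bigoplus_{i=0}^{l-1}\fd^{(i)}G'\,\vartheta^i.$$
In codimension one this cover is \'etale away from $H$, and it is totally and tamely ramified along $H$. Let $\widetilde H$ be the prime divisor over $H$, and $\widetilde D$ the pullback of $D$. Since $\operatorname{div}\vartheta=\widetilde H-\widetilde D$, the canonical class of $\widetilde G$ is $(l-1)\widetilde H\sim(l-1)\widetilde D$. Therefore $\omega^{(-n)}$ has $\fd^{((l-1)n)}G'$ as a direct summand over $G'$, and
$$\mu(P^{((l-1)n)})\ls\mu_{G'}(\widetilde G)\,\mu_{\widetilde G}(\omega^{(-n)}).$$

Let $R$ be the completion of $\widetilde G$ at its homogeneous maximal ideal. It is normal by excellence, and there is $\varepsilon>0$ with $\mu(\cF^e)\gs\varepsilon\,2^{p^e}$ for $e\gg0$. Suppose that $\cx_F(R)<\infty$, so that $c_e\ls\kappa^e$ for some $\kappa$ and all $e\gs1$. Choose $c_e$ elements of $\cF^e$ that generate it modulo the products. The left $R$-module $\cF^e$ is generated by the compositions of total degree $e$ of the chosen elements. Hence $\mu(\cF^e)\ls2^{e-1}\kappa^e$, a contradiction.
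\end{proof}

\section{A lower bound for homogeneous primes}\label{polySec}

For an ideal $I$ in a polynomial ring in $d$ variables over a field, the proof of \cite[Theorem A]{Mo} gives $\sell(I)\ls d\,2^{d+1}+1$. We show that exponential growth does occur.

\begin{thm}\label{poly}
Let $k$ be any field and $d\gs18$. The standard graded ring $k[x_1,\ldots,x_d]$ has a homogeneous prime ideal $P$ of height $11$ with
$$\sell(P)\gs3^{\lfloor d/3\rfloor-6}-2.$$
In particular, $\sell(P)>d$ when $d\gs30$.
\end{thm}

\begin{proof}
Adjoining variables does not change the symbolic analytic spread, so we may assume $d=3m+18$. Let $K=k(\tau)$. Let $A=B$ be the localization at the origin of the polynomial ring over $K$ in $x_1,\ldots,x_4$ and $\xi_i,\eta_i,\chi_i$ for $1\ls i\ls m$. Set $\fb_i=(\xi_j,\eta_j,\chi_j\mid j\ls i)$. We take $r=2$, consider unknowns in $B[v_1]$, and identify $Bv_1^n$ with $B$.

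We claim that for every $b\in B$ and $0\ls i\ls m$ there is a definable module whose part of degree $n\gs1$ is
\begin{equation}\label{power}
\{(c,c')\in B^2\mid c'\equiv b^{\,n^{3^i}}c\pmod{\fb_i}\}.
\end{equation}
For $i=0$ this follows from Lemma \ref{rules}, by substituting $v_1=bv_2$ and then $v_2=v_1$. Let $i\gs1$, set $e=n^{3^{i-1}}$, and omit the subscript $i$ from $\xi_i,\eta_i,\chi_i$. By induction, the following condition on $(c,c')$ is definable: there exist $c_1,c_1',h_1,h_2$ such that $c_1\equiv c$ and $c_1'\equiv c'$ modulo $\fb_i$, and
\begin{equation}\label{cube}
\xi^e(\xi^ec_1'-\chi^ec_1)\equiv(\eta-b^e\xi)h_1+(\xi^e\chi-\xi\eta^e)h_2\pmod{\fb_{i-1}}.
\end{equation}
Work in $B/\fb_{i-1}$. The elements $\xi$, $\eta'=\eta-b^e\xi$, and $\chi'=\chi-b^{e^2}\xi$ are part of a regular system of parameters, and they generate the image of $\fb_i$. The right side of \eqref{cube} runs over the ideal $(\eta',\xi^e\chi')$. Canceling $\xi^e$ twice, we see that \eqref{cube} is solvable for $h_1,h_2$ if and only if $c_1'\equiv b^{e^3}c_1$ modulo $(\eta',\chi')$. So the condition on $(c,c')$ is exactly \eqref{power}, and the claim follows.

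Now set $N=n^{3^m}$. By the claim, there is a definable module $\cD$ with
$$\cD_n=\{c\in B\mid x_1^Nc\in(x_2^N,\ x_1x_4-x_2x_3)+\fb_m\}\qquad\text{for } n\gs1.$$
By Example \ref{quadric}, $\mu(\cD_n)>n^{3^m}$. Proposition \ref{realize} gives a prime $P'$ of height $11$, in a polynomial ring $S$ in $12$ variables over $B$, such that
$$\mu(P'^{(n)})\gs\kappa^{-1}n^{-3}(n-1)^{3^m}.$$
The ring $S$ is a localization of a polynomial ring over $k$ in $3m+17$ variables, including $\tau$. Let $P$ be the homogenization of the contraction of $P'$ to that ring. Symbolic powers commute with dehomogenization and localization. Hence $\mu(P^{(n)})\gs\mu(P'^{(n)})$, and so $\sell(P)\gs3^m-2$.
\end{proof}

\begin{remark}
An ideal generated in degrees at most $D$ has at most $\binom{D+d}{d}$ minimal generators. Theorem \ref{poly} therefore implies that for every $N$ there is a homogeneous prime $P$ such that $P^{(n)}$ has a minimal generator of degree at least $n^N$ for all $n\gg0$. Quadratic growth was obtained in \cite[Theorem 1.4]{HT}, using only five variables.
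\end{remark}

\section{Some open questions}

We have made no effort to minimize the number of variables in our examples.

\begin{question}
What is the least dimension of a regular local ring that contains an ideal with $\sell(I)>\dim R$, or with $\sell(I)=\infty$?
\end{question}

Let $s(d)$ be the supremum of $\sell(I)$ over the homogeneous ideals in $d$ variables over a field. By Theorem \ref{poly} and \cite{Mo}, every limit point of $s(d)^{1/d}$ lies between $3^{1/3}$ and $2$.

\begin{question}
Does $s(d)^{1/d}$ converge, and if so, to what number?
\end{question}

Finally, the term $\ell(I)+1$ in Theorem \ref{upper} is sharp for general systems, as one sees by taking $I=(x)$ and $I_n=(x,y)^n$ in $k[[x,y]]$. We do not know if it is sharp for symbolic powers.

\begin{question}
Does $\sell(I)\ls\ell(I)$ hold whenever $\dim R/I\ls3$?
\end{question}

\end{document}
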